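\documentclass[a4paper,12pt]{report}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}

\title{Optimal-Depth Simulation of the Heisenberg Chain\\ with \textit{SU(2)}-Equivariant Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work determines the depth that an \textit{SU(2)}-equivariant brickwall ansatz needs to reproduce the evolution of the open Heisenberg chain. For $n$ spins, time $t\ge1$ and operator-norm error $\varepsilon\ge te^{-n}$, we construct a circuit of depth
\[
O\!\left(t+\frac{\log(n/\varepsilon)}{\log\bigl(e+\log(n/\varepsilon)/t\bigr)}\right).
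\]
It uses only nearest-neighbour exchange gates and needs no ancillas and no training. The best earlier bounds were $O(t\log(nt/\varepsilon))$ with ancillas and $O(t\log^{2+o(1)}(nt/\varepsilon))$ without them. Whenever the new bound is below a fixed fraction of $n$, it is optimal up to a constant factor among all nearest-neighbour circuits.

The method carries out the extrapolation to infinitely many Trotter steps inside the circuit. The time steps are complex numbers taken from a Pad\'e approximant, and the Yang--Baxter equation turns them into unitary gates. The upper bound extends to every XYZ chain.
\end{abstract}

\tableofcontents

\chapter{Introduction}

The dynamics of interacting spins is a basic target for quantum computers, and circuit depth limits how long and how accurately it can be followed. \textbf{Trotterization} produces simple circuits that can respect the symmetries of the model, but high accuracy requires many steps.

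Hryniv~\cite{Hryniv} proposed to avoid this cost by \textbf{parameter extrapolation}. An \textit{SU(2)}-equivariant ansatz is trained on Trotterized states of the Heisenberg chain with a few steps, and its parameters are continued to a larger number of steps by Dynamic Mode Decomposition. For one initial state on $8$, $10$ and $12$ qubits, the reported fidelities are $0.98$, $0.95$ and $0.90$. They exceed those of Trotter circuits with more gates. The evidence is numerical, and it leaves open what accuracy the ansatz can reach at a given depth.

The objective of this work is to answer that question. We prove that $O(N)$ layers of the same ansatz approximate the whole evolution operator with error $n(Ct/N)^N$. As a result, the costs of time and of precision add, whereas they multiply in the best earlier bounds~\cite{HHKL,Shen,Murota}. The parameters are obtained in four steps:
\begin{enumerate}
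\item Choosing $N$ complex Trotter steps that cancel the error through order $2N$ (Section~\ref{sec:nodes}).
\item Combining conjugate steps into unitary gates, and writing those gates as \textit{SU(2)} blocks (Section~\ref{sec:gates}).
\item Running the steps in parallel on a segment of $O(N)$ spins, with both ends treated correctly (Section~\ref{sec:segment}).
\item Joining overlapping segments (Section~\ref{sec:join}).
\end{enumerate}
Chapter~\ref{ch:results} states the upper bound and the matching lower bound. The estimates are proved in the appendices.

\chapter{Theoretical Framework}

\section{\textit{SU(2)}-Equivariant Circuits}

Let $\Pi_j$ be the singlet projector on spins $j,j+1$, and let $P_j=1-2\Pi_j$ be their swap. Up to a shift and a choice of time unit, the isotropic Heisenberg Hamiltonian is
\[
H=\sum_{j=1}^{n-1}h_j,\qquad h_j=P_j-1=\tfrac12(\boldsymbol\sigma_j\cdot\boldsymbol\sigma_{j+1}-1).
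\]
The \textbf{\textit{SU(2)} block} of~\cite{Hryniv,East} is the exchange gate $e^{i\theta\Pi_j}$ with real $\theta$. An \textbf{\textit{SU(2)} circuit} of depth $d$ consists of $d$ layers of disjoint blocks. It is an instance of the brickwall ansatz with $d$ layers, in which some angles may vanish.

We write $\|\cdot\|$ for the operator norm, $\Ad W(X)=WXW^{-1}$ and $\ad H(X)=[H,X]$. The letter $C$ denotes constants independent of $n,N,t,\varepsilon$, which may change from line to line. In particular, a factor polynomial in $N$ can be absorbed into $C^N$.

\section{Trotterization and Its Refinements}

A product formula of fixed order $p$ simulates a lattice Hamiltonian in depth $O(t(nt/\varepsilon)^{1/p})$~\cite{ChildsSu}. Several approaches improve on this.
\begin{itemize}
\item \textbf{Spatial decomposition.} Haah, Hastings, Kothari and Low~\cite{HHKL} split the evolution into overlapping regions and obtain depth $O(t\operatorname{polylog}(nt/\varepsilon))$. Shen, Wu, Yao, Yuan and Zhang~\cite{Shen} reach $O(t\log(nt/\varepsilon))$ in every dimension, using $O(n)$ ancillas. They also prove that the XXZ model needs depth $\Omega(\log n/\log\log n)$ at fixed time and small fixed error. This leaves a gap of a factor $\log\log n$.
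\item \textbf{Extrapolation.} Richardson extrapolation reduces the depth needed to estimate observables~\cite{Watson}, but it does not give a single unitary circuit. Murota, Dai and Koczor~\cite{Murota} cancel the errors within one product formula. Their depth is $O(t\log^{2+o(1)}(nt/\varepsilon))$, without ancillas.
\item \textbf{Compression.} Numerically optimized brickwall circuits outperform Trotter circuits for the Heisenberg model~\cite{Tepaske}, without a proved scaling law. Exact compression by Yang--Baxter-type moves is available in the free-fermion cases~\cite{Gulania}, which exclude the isotropic chain.
\end{itemize}

\section{Yang--Baxter Integrability}

For small complex $u$, define
\[
R_j(u)=\frac{1-iuP_j}{1-iu}=\exp\bigl(2i\arctan(u)\,\Pi_j\bigr).
\]
This is an \textit{SU(2)} block when $u$ is real. It is analytic near $0$ and commutes with $P_j$. Using $P_j^2=1$ and $P_jP_{j+1}P_j=P_{j+1}P_jP_{j+1}$, one checks that
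\begin{gather}
R_j(u)=1-iuh_j+O(u^2),\qquad R_j(u)R_j(-u)=1,\label{eq:R1}\\
R_j(u)^\dagger=R_j(-\bar u),\qquad [R_j(u),R_j(v)]=0,\label{eq:R2}\\
R_j(u)R_{j+1}(u+v)R_j(v)=R_{j+1}(v)R_j(u+v)R_{j+1}(u).\label{eq:YB}
\end{gather}
Equation~\eqref{eq:YB} is the Yang--Baxter equation, on which integrable Trotterization~\cite{Vanicat} is based.

Products of these operators are conveniently described by \textbf{diagrams}, as in the theory of scattering on a half-line~\cite{Cherednik,Sklyanin}. Attach a small complex label $a_j$ to each site. The labels serve only to specify gate parameters. A diagram is a sequence of moves of two kinds:
\begin{itemize}
\item a \emph{crossing} at bond $j$ applies $R_j(a_j-a_{j+1})$ and exchanges the two labels;
\item a \emph{reflection} at the left end replaces $a_1$ by $-a_1$ and applies no operator.
\end{itemize}
Each label traces a strand, and the diagram is a word in the Coxeter generators of the group of signed permutations. The word is \emph{reduced} exactly when no two strands cross twice in the picture formed by the diagram and its mirror image in the left end.

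\begin{lemma}\label{lem:braid}
Reduced diagrams with the same initial labels and the same signed permutation of strands give the same operator.
\end{lemma}
\begin{proof}
Any two reduced words for an element of a Coxeter group are connected by braid relations~\cite[Theorem~3.3.1]{BB}. Moves on disjoint sites commute. The relation between adjacent crossings is~\eqref{eq:YB}. For labels $(a,b)$ on the first two sites, the relation between the reflection and the first crossing says that $R_1(a-b)$ commutes with $R_1(-a-b)$. This holds by~\eqref{eq:R2}.
\end{proof}
The same statement holds for diagrams that reflect at the right end instead.

\chapter{Methodology}

Fix an even integer $N=2m$ and put $\eta=t/N$. In this chapter and in Appendix~\ref{app:error}, $\eta$ is smaller than a suitable absolute constant.

\section{Choice of the Time Steps}\label{sec:nodes}

The symmetric Trotter step with linear structure is
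\begin{equation}\label{eq:Y}
Y_L(u)=R_L(u)\cdots R_1(u)\,R_1(u)\cdots R_L(u).
\end{equation}
It approximates the evolution for time $2u$. Away from the right end, steps with different $u$ commute, and their logarithms are odd in $u$ (Section~\ref{sec:formal}). A product of such steps therefore depends there only on the odd power sums of the parameters. Selecting conserved charges through power sums of spectral parameters is a known device in the quantum transfer matrix method~\cite{KS}.

For $r$ equal steps $u=t/2r$, the first power sum is $t/2$ and the higher ones vanish as $r\to\infty$. We match these limiting values with $N$ steps. Let
\[
F(z)=\int_0^\infty e^{-x}x^N(x+z)^N\,dx=\sum_{k=0}^N\binom Nk(2N-k)!\,z^k
\]
be the numerator of the diagonal Pad\'e approximant to $e^z$. Since $N$ is even, $F$ is positive on the real line. Its zeros thus form pairs $z_j,\bar z_j$ with $1\le j\le m$. Set
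\[
u_j=-t/z_j .
\]
The next lemma restates classical facts about Bessel polynomials~\cite{Grosswald}.

\begin{lemma}\label{lem:nodes}
We have $|u_j|\le\eta$ and
\[
\sum_{j=1}^m(u_j+\bar u_j)=\frac t2,\qquad \sum_{j=1}^m(u_j^k+\bar u_j^k)=0\quad(k=3,5,\dots,2N-1).
\]
\end{lemma}
\begin{proof}
A shift of the integration variable gives
\[
e^zF(-z)-F(z)=\int_{-z}^0e^{-x}x^N(x+z)^N\,dx=O(z^{2N+1}).
\]
Hence $\log F(tz)-\log F(-tz)=tz+O(z^{2N+1})$. Substituting $F(tz)=F(0)\prod_j(1+u_jz)(1+\bar u_jz)$ gives the power sums.

Comparison of coefficients shows that $zF''-(2N+z)F'+NF=0$. In particular, the zeros are simple. At a zero $\zeta$ of least modulus,
\[
N+\frac\zeta2=\frac{\zeta F''(\zeta)}{2F'(\zeta)}=\sum_{\zeta'\ne\zeta}\frac{\zeta}{\zeta-\zeta'},
\]
where $\zeta'$ runs over the other zeros. Each term has real part at most $1/2$, because $|\zeta'|\ge|\zeta|$. Thus $\operatorname{Re}\zeta\le-(N+1)$, and $|u_j|\le t/(N+1)$.
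\end{proof}

\section{Unitary Gates from Complex Steps}\label{sec:gates}

The operators $R(u_j)$ are not unitary. To correct this, we move conjugate labels together. A \textbf{packet} is either a single label $0$ or a pair $(a,\bar a)$ on adjacent sites, with $|a|\le\eta$. For an arrangement of packets, define
\[
S=\prod_{\text{pairs }(a,\bar a)}R(a-\bar a)^{1/2},
\]
where each factor acts on the sites of its pair. By~\eqref{eq:R2}, $R(a-\bar a)$ is Hermitian. It is close to $1$, so $S$ is positive.

Suppose that a diagram with operator $T$ takes one arrangement of packets to another. Its \textbf{normalized operator} is $S_{\rm out}TS_{\rm in}^{-1}$. Normalized operators multiply when diagrams are composed. An \textbf{elementary gate} is the normalized operator of one of two moves:
\begin{itemize}
\item two adjacent packets cross, each keeping its internal order;
\item a pair at the end of the chain is reflected, $(a,\bar a)\to(-\bar a,-a)$, by a reflection, a crossing and a second reflection.
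\end{itemize}
An elementary gate $g$ acts on at most four consecutive sites and satisfies $\|g-1\|\le C\eta$.

\begin{lemma}\label{lem:unitary}
Every elementary gate is unitary.
\end{lemma}
\begin{proof}
For a reflection at the left end, $T=R_1(-a-\bar a)$ is unitary and commutes with $S_{\rm in}=S_{\rm out}$. The right end is symmetric.

For a crossing, \eqref{eq:R1} and~\eqref{eq:R2} show that $(T^\dagger)^{-1}$ is the operator of the same diagram with all labels conjugated. The operator $S^2$ crosses the two strands within each pair, and this move also conjugates the labels. So $S_{\rm out}^2T$ and $(T^\dagger)^{-1}S_{\rm in}^2$ both come from reduced diagrams that reverse the order of all strands involved. They are equal by Lemma~\ref{lem:braid}. Hence $T^\dagger S_{\rm out}^2T=S_{\rm in}^2$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:blocks}
Every elementary gate is exactly a product of at most $C$ \textit{SU(2)} blocks on its own sites.
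\end{lemma}
\begin{proof}
Let $\mathfrak g$ be the real Lie algebra generated by the $i\Pi_j$ on these sites. Consider the span of the elements $\Ad w(i\Pi_j)$, where $w$ is a product of blocks. It lies in $\mathfrak g$, contains the generators, and is invariant under each $\ad(i\Pi_j)$. It therefore equals $\mathfrak g$. Fix a basis $A_1,\dots,A_k$ of such elements, once for each of the support sizes $2,3,4$.

By the Baker--Campbell--Hausdorff formula, the map
\begin{equation}\label{eq:chart}
\theta\longmapsto\log\bigl(e^{\theta_1A_1}\cdots e^{\theta_kA_k}\bigr)
\end{equation}
takes values in $\mathfrak g$ near $\theta=0$. Its derivative at $0$ is invertible, so its image contains a neighbourhood of $0$ in $\mathfrak g$. Each $e^{\theta_lA_l}$ is a block conjugated by a fixed product of blocks.

An elementary gate $g$ is a product of at most eight factors $e^{c\Pi_j}$ with complex $c=O(\eta)$. Hence $\log g\in\mathfrak g+i\mathfrak g$. By Lemma~\ref{lem:unitary}, $\log g$ is skew-Hermitian, so it lies in $\mathfrak g$. For small $\eta$ it lies in the image of~\eqref{eq:chart}.
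\end{proof}

\section{Structure of the Ansatz on a Segment}\label{sec:segment}

Consider a segment of $M$ sites, where $12N\le M\le48N$, with Hamiltonian $H_M$. Define the packets and groups of packets
\[
p_j=(u_j,\bar u_j),\quad p_j^*=(-\bar u_j,-u_j),\qquad p=(p_m,\dots,p_1),\quad p^*=(p_1^*,\dots,p_m^*).
\]
We use the normalized operators of three reduced diagrams:
\[
\begin{array}{lll}
W_L:&(0^{M-N},p^*)\to(0^{M-N},p),&\text{each pair reflects at the left end};\\[2pt]
W_R:&(p,0^{M-N})\to(p^*,0^{M-N}),&\text{each pair reflects at the right end};\\[2pt]
W_\times:&(p,0^{M-2N},p^*)\to(p^*,0^{M-2N},p),&\text{no reflections}.
\end{array}
\]
The zeros keep their order and never reflect. Reversing the sites and negating the labels exchanges $W_L$ with $W_R$ and preserves $W_\times$.

Two groups of $k$ and $l$ packets cross in at most $k+l$ layers of elementary gates, arranged as a rectangular grid. A group of $k$ packets next to an end reflects in at most $2k$ layers, arranged as a triangle. Hence all three circuits have depth $O(N)$.

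The circuit $W_L$ is accurate except near the right end, and $W_R$ is accurate except near the left end. The circuit $W_\times$ has both defects, so its inverse removes them.

\begin{proposition}\label{prop:segment}
The circuit $Q=W_LW_\times^{-1}W_R$ satisfies $\|Q-e^{-itH_M}\|\le(C\eta)^N$.
\end{proposition}
The proof is given in Appendix~\ref{app:error}.

\section{Joining the Segments}\label{sec:join}

For $n\ge12N$, divide the chain into consecutive intervals $I_1,\dots,I_q$ with lengths between $12N$ and $24N$. Let $U_I$ be the evolution for time $t$ under the bonds inside $I$. If $q=1$, we use $Q$ itself. Otherwise we follow~\cite{HHKL} and form
\begin{equation}\label{eq:join}
\prod_{\substack{k<q\\k\text{ odd}}}U_{I_k\cup I_{k+1}}\ \prod_{1<k<q}U_{I_k}^{-1}\ \prod_{\substack{k<q\\k\text{ even}}}U_{I_k\cup I_{k+1}} .
\end{equation}
The final circuit $W$ is obtained by replacing each factor with the corresponding $Q$ or $Q^{-1}$. The factors within each of the three products act on disjoint sites. By Lemma~\ref{lem:blocks}, $W$ is an \textit{SU(2)} circuit of depth $O(N)$.

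Up to translation, $W$ contains $O(N^2)$ distinct elementary gates, whatever the value of $n$. Their angles are found from the zeros of $F$ by inverting the fixed analytic maps~\eqref{eq:chart}.

\chapter{Results}\label{ch:results}

This chapter states the accuracy of the construction and compares its depth with earlier methods.

\begin{theorem}\label{thm:error}
There is an absolute constant $C_0\ge1$ with the following property. For every even $N\ge2$, every $n\ge12N$ and every $t>0$, there is an \textit{SU(2)} circuit $W$ on $n$ qubits, of depth at most $C_0N$, such that
\[
\|W-e^{-itH}\|\le n\left(\frac{C_0t}{N}\right)^N .
\]
\end{theorem}

\begin{theorem}\label{thm:depth}
There is an absolute constant $c>0$ with the following property. Let $n\ge2$, $t\ge1$, $0<\varepsilon\le1/50$, and
\[
D=t+\frac{\log(n/\varepsilon)}{\log\bigl(e+\log(n/\varepsilon)/t\bigr)}.
\]
\begin{enumerate}
\item[(a)] If $\varepsilon\ge te^{-n}$ or $D\le cn$, there is an \textit{SU(2)} circuit $W$ of depth $O(D)$, with $O(nD)$ blocks and no ancillas, such that $\|W-e^{-itH}\|\le\varepsilon$.
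\item[(b)] Suppose that $D\le cn$. Every nearest-neighbour circuit whose output is within trace distance $\varepsilon$ of the exactly evolved state, for all inputs, has depth at least $cD$. This holds for arbitrary gates and any number of ancillas at each site.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:error} is proved in Appendix~\ref{app:error}, and Theorem~\ref{thm:depth} in Appendix~\ref{app:depth}. The new contribution is the upper bound. The proof of (b) follows the scheme of~\cite{Shen} and is included to cover the whole range stated.

\medskip\noindent\textbf{Summary of Results.} Table~\ref{tab:depth} collects the bounds. Three consequences follow.
\begin{itemize}
\item The circuit in (a) has fidelity at least $1-\varepsilon^2$ for every initial state, including the product of singlets used in~\cite{Hryniv}.
\item At fixed $t$ and $\varepsilon$, the optimal depth is $\Theta(\log n/\log\log n)$. For the Heisenberg chain, this closes the gap left in~\cite{Shen}.
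\item For $t\ge\log(n/\varepsilon)$, the circuit in (a) has depth $O(t)$ and $O(nt)$ gates, with no logarithmic factor.
\end{itemize}

\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|}
\hline
\textbf{Method}&\textbf{Depth}&\textbf{Ancillas}\\\hline
Trotterization of order $p$~\cite{ChildsSu}&$O(t(nt/\varepsilon)^{1/p})$&$0$\\\hline
Training and extrapolation~\cite{Hryniv}&no bound; tested for $n\le12$&$0$\\\hline
Murota, Dai and Koczor~\cite{Murota}&$O(t\log^{2+o(1)}(nt/\varepsilon))$&$0$\\\hline
Shen et al.~\cite{Shen}&$O(t\log(nt/\varepsilon))$&$O(n)$\\\hline
\textbf{Theorem~\ref{thm:depth}}&$O(D)$, with $D\le t+\log(n/\varepsilon)$&$0$\\\hline
\end{tabular}
\caption{Circuit depth for the Heisenberg chain. The bounds of~\cite{ChildsSu,Murota,Shen} also apply to non-integrable models.}
\label{tab:depth}
\end{table}

\noindent\textbf{Generality of the Approach.} The error analysis relies on integrability, and isotropy is needed only to obtain \textit{SU(2)} blocks and to fix the global phase. Section~\ref{sec:xyz} derives the following extension.

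\begin{corollary}\label{cor:xyz}
Fix real $J_x,J_y,J_z$. Theorems~\ref{thm:error} and~\ref{thm:depth}(a) hold for
\[
H=\sum_{j=1}^{n-1}\bigl(J_x\sigma^x_j\sigma^x_{j+1}+J_y\sigma^y_j\sigma^y_{j+1}+J_z\sigma^z_j\sigma^z_{j+1}\bigr),
\]
with general nearest-neighbour two-qubit gates in place of \textit{SU(2)} blocks, and with constants that depend on the couplings.
\end{corollary}

\chapter{Conclusions}

The findings of this work are the following.
\begin{itemize}
\item For the Heisenberg chain, the limit of infinitely many Trotter steps can be approximated without training. The ansatz parameters come from the zeros of one explicit polynomial.
\item The Yang--Baxter equation reduces the order conditions to power sums, makes conjugate complex steps unitary, and allows the steps to run in parallel.
\item When $D\le cn$, the optimal depth is $\Theta(D)$. In this range, ancillas and symmetry-breaking gates can improve on the \textit{SU(2)} brickwall ansatz by at most a constant factor.
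\end{itemize}
The results are asymptotic. The constants are large and have not been optimized, so no saving is claimed at the sizes of $8$ to $12$ qubits studied in~\cite{Hryniv}. The method does not cover non-integrable systems such as the Kagome lattice.

\appendix

\chapter{Locality Estimates}

The first estimate is a standard bound of Lieb--Robinson type~\cite{LR}. All statements in this appendix also hold with left and right exchanged.

\begin{lemma}\label{lem:LR}
Let $W$ consist of $\ell$ layers of disjoint unitary gates $g$, each acting on at most four consecutive sites, with $\|g-1\|\le\kappa$. Let $X$ act on sites $\le a$ and $B$ on sites $>a+3d$, where $d\ge1$ and $\|X\|,\|B\|\le1$. Then
\[
\|[WXW^\dagger,B]\|\le2(2e\kappa\ell/d)^d .
\]
Moreover, $WXW^\dagger$ is within the same distance of an operator of norm at most $1$ on sites $\le a+3d$.
\end{lemma}
\begin{proof}
Let $X_k$ be $X$ conjugated by the first $k$ layers. Let $c_k(x)$ be the supremum of $\|[X_k,B]\|$ over $B$ on sites $\ge x$ with $\|B\|\le1$. In each layer, at most one gate contains both $x-1$ and $x$. Conjugating $B$ by the inverse layer thus gives an operator of norm at most $1$ on sites $\ge x$, plus an operator of norm at most $2\kappa$ on sites $\ge x-3$. Therefore
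\[
c_{k+1}(x)\le c_k(x)+2\kappa\,c_k(x-3).
\]
We have $c_k\le2$, and $c_0(x)=0$ for $x>a$. Induction with Pascal's rule gives $c_k(x)\le2\binom kd(2\kappa)^d$ for $x>a+3d$. The first claim follows from $\binom\ell d\le(e\ell/d)^d$. For the second, average $BWXW^\dagger B^\dagger$ over all unitaries $B$ on sites $>a+3d$.
\end{proof}

For a circuit of $O(N)$ layers of elementary gates and $d=N$, the bound is $(C\eta)^N$. For $e^{\pm itH}$ it is $(Ct/d)^d$, as one sees by taking the limit of Trotter circuits.

Now let $H'$ be a sum of some of the bond terms of $H$, and let $X$ act on an interval. Obtain $H''$ from $H'$ by deleting one bond at distance greater than $3d$ from that interval. Duhamel's formula and the preceding bound give
\begin{equation}\label{eq:cut}
\|e^{isH'}Xe^{-isH'}-e^{isH''}Xe^{-isH''}\|\le(Ct/d)^d\|X\|\qquad(0\le s\le t\le d).
\end{equation}

The second estimate concerns power series and does not require unitarity.

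\begin{lemma}\label{lem:formal}
Let $W(s)$ be a product of nearest-neighbour operators of the form $1+O(s)$, and let $X$ act on $[1,a]$. The coefficient of $s^k$ in $\Ad W(s)(X)$ acts on $[1,a+k]$. It is unchanged if factors not contained in $[1,a+k]$ are deleted.
\end{lemma}
\begin{proof}
For each factor $g$, write $\Ad g=\mathrm{id}+(\Ad g-\mathrm{id})$ and expand. A term of degree $k$ contains at most $k$ of the differences. Each difference annihilates operators whose support does not meet $g$, and otherwise extends the support by at most one site.
\end{proof}
The same proof applies to series in several variables, with $k$ the total degree.

\chapter{Proof of the Error Bound}\label{app:error}

\section{Cancellation on the Half-Line}\label{sec:formal}

Let $\mathcal A$ be the algebra of finitely supported operators on sites $1,2,\dots$. By Lemma~\ref{lem:formal}, each Taylor coefficient of $\Ad Y_L(u)(X)$ is independent of $L$ for large $L$. The limit defines a formal series $\alpha_u$ whose coefficients are linear maps on $\mathcal A$. From~\eqref{eq:R1} and~\eqref{eq:Y},
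\[
\alpha_u=\mathrm{id}-2iu\ad H+O(u^2),\qquad\alpha_{-u}=\alpha_u^{-1}.
\]
Apply Lemma~\ref{lem:braid} to $(0^L,-v,-u)\to(0^L,v,u)$, where the last two strands each reflect once. This gives Sklyanin's reflection equation~\cite{Sklyanin},
\[
R_{L+1}(u-v)\,Y_L(u)\,R_{L+1}(u+v)\,Y_L(v)=Y_L(v)\,R_{L+1}(u+v)\,Y_L(u)\,R_{L+1}(u-v).
\]
By Lemma~\ref{lem:formal}, the factors $R_{L+1}$ drop out of the adjoint action as $L\to\infty$. Hence $\alpha_u\alpha_v=\alpha_v\alpha_u$. Taking formal logarithms, we obtain
\[
\log\alpha_u=\sum_{k\text{ odd}}u^k\delta_k,\qquad[\delta_k,\delta_l]=0,\qquad\delta_1=-2i\ad H .
\]
Put $\beta_j(s)=\alpha_{su_j}\alpha_{s\bar u_j}$. Then $\beta_j'\beta_j^{-1}=\sum_{k\text{ odd}}ks^{k-1}(u_j^k+\bar u_j^k)\delta_k$. Together with Lemma~\ref{lem:nodes}, this yields
\begin{equation}\label{eq:formal}
[\beta_k,\beta_j'\beta_j^{-1}]=0,\qquad\sum_{j=1}^m\beta_j'\beta_j^{-1}=-it\ad H+O(s^{2N}).
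\end{equation}

\section{The Left Half of a Segment}

We now turn~\eqref{eq:formal} into a norm estimate. Complex values of $s$ are used for only a bounded number of packet trips at a time. Longer products are handled by unitarity.

\begin{lemma}\label{lem:left}
If $X$ acts on $[1,\lceil M/2\rceil]$ and $\|X\|\le1$, then
\[
\|W_LXW_L^\dagger-e^{-itH_M}Xe^{itH_M}\|\le(C\eta)^N .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: one packet at a time.} Put $L=M-N$. By Lemma~\ref{lem:braid}, $W_L=V_m\cdots V_1$. Here $V_j$ is the normalized operator of the trip in which $p_j^*$ crosses the $L$ zeros, reflects, crosses the zeros again, and then crosses $p_{j+1}^*,\dots,p_m^*$. By the same lemma,
\begin{equation}\label{eq:V}
V_j=B_j\,Y_L(u_j)\,R_{L+1}(u_j+\bar u_j)\,Y_L(\bar u_j)\,B_j',
\end{equation}
where $B_j$ and $B_j'$ act on sites $>L$. They are products of $O(N)$ factors $R(w)$ or $R(w)^{\pm1/2}$ with $|w|\le2\eta$.

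Multiply all labels by $s$, and define
\[
\cV_j(s)=\Ad V_j(s),\qquad\cD_j=\cV_j'\cV_j^{-1},\qquad X_k(s)=\cV_k\cdots\cV_1X .
\]
For $s\in[0,1]$, each $V_j(s)$ is unitary by Lemma~\ref{lem:unitary}.

\emph{Step 2: estimates for strictly local operators.} By~\eqref{eq:V}, $V_j(s)$ is a product of $O(N)$ two-site factors. There is an absolute $\rho>0$ such that these factors and their inverses are holomorphic, with norm at most $2$, for $|s|\le2\rho/\eta$. We may assume $\eta\le\rho$. Cauchy's estimate then gives
\begin{equation}\label{eq:crude}
\|\cV_j(s)\|,\ \|\cD_j(s)\|\le C^N\qquad(|s|\le\rho/\eta).
\end{equation}

Let $a=\lceil M/2\rceil+3N$, so that $a+N\le L$. For $Z$ acting on $[1,a]$, consider the functions
\[
[\cV_k,\cD_j]Z\qquad\text{and}\qquad\Bigl(\sum_j\cD_j+it\ad H_M\Bigr)Z .
\]
Each term contains at most one derivative. So the Taylor coefficients of degree below $N$ involve at most $N$ of the differences in the proof of Lemma~\ref{lem:formal}, and they depend only on factors inside $[1,L]$. By~\eqref{eq:V}, these coefficients do not change when each $\cV_j$ is replaced by $\beta_j$. By~\eqref{eq:formal}, they vanish.

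Both functions are bounded by $C^N\|Z\|$ on the disc $|s|\le\rho/\eta$. The Schwarz lemma gives, for $s\in[0,1]$,
\begin{equation}\label{eq:schwarz}
\|[\cV_k,\cD_j]Z\|,\ \ \Bigl\|\Bigl(\sum_j\cD_j+it\ad H_M\Bigr)Z\Bigr\|\le(C\eta)^N\|Z\| .
\end{equation}

\emph{Step 3: estimates for evolved operators.} By Lemma~\ref{lem:braid}, the product $V_k\cdots V_1$ can also be realized by moving the first $k$ packets as one group. It therefore has depth $O(N)$ in elementary gates. For $s\in[0,1]$, Lemma~\ref{lem:LR} places $X_k(s)$ within $(C\eta)^N$ of an operator on $[1,a]$ of norm at most $1$. In view of~\eqref{eq:crude}, the left sides of~\eqref{eq:schwarz} are at most $(C\eta)^N$ also for $Z=X_k(s)$, with a larger $C$.

\emph{Step 4: integration.} The product rule and a telescoping sum give
\[
X_m'=\sum_j\cV_m\cdots\cV_{j+1}\cD_jX_j
=\sum_j\cD_jX_m+\sum_{j<k}\cV_m\cdots\cV_{k+1}[\cV_k,\cD_j]X_{k-1}.
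\]
The maps $\cV_k$ are isometries for $s\in[0,1]$. Step~3 therefore gives
\[
\|X_m'+it[H_M,X_m]\|\le(m^2+1)(C\eta)^N .
\]
The left side is the norm of the derivative of $e^{istH_M}X_m(s)e^{-istH_M}$. Since $X_m(0)=X$, integration over $[0,1]$ proves the lemma.
\end{proof}

\section{Proof of Proposition~\ref{prop:segment}}

Define two circuits on the first $M-N$ sites:
\[
A:(p,0^{M-2N})\to(0^{M-2N},p),\qquad A':(0^{M-2N},p^*)\to(p^*,0^{M-2N}).
\]
By Lemma~\ref{lem:braid}, $W_R=A'B_RA$ and $W_\times=A'B_\times A$. The middle factors act on the last $2N$ sites. The factor $B_R$ realizes $(p,0^N)\to(p^*,0^N)$ by reflection, and $B_\times$ realizes $(p,p^*)\to(p^*,p)$ by crossing. These identities and their mirror images give
\[
W_\times^{-1}W_R=A^{-1}BA,\qquad W_LW_\times^{-1}=\tilde A\tilde B\tilde A^{-1}.
\]
Here $B$ is a unitary on the last $2N$ sites, $\tilde B$ is a unitary on the first $2N$ sites, and $\tilde A$ is the mirror image of $A'$.

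Let $X$ be a Pauli operator on one site. We write $\approx$ for equality up to $(C\eta)^N$.
\begin{itemize}
\item Suppose that the site is in the left half. By Lemma~\ref{lem:LR}, $[AXA^\dagger,B]\approx0$. Hence $QXQ^\dagger\approx W_LXW_L^\dagger$.
\item Suppose that the site is in the right half. Lemma~\ref{lem:LR}, applied to the circuit $\tilde A^{-1}W_R$, gives $[\Ad(\tilde A^{-1}W_R)(X),\tilde B]\approx0$. Hence $QXQ^\dagger\approx W_RXW_R^\dagger$.
\end{itemize}
By Lemma~\ref{lem:left} and its mirror image, $G=e^{itH_M}Q$ satisfies $\|[G,X]\|\le\delta:=(C\eta)^N$ in both cases.

It follows that $\|\sigma G\sigma-G\|\le M\delta$ for every Pauli string $\sigma$. Averaging over all strings gives
\begin{equation}\label{eq:twirl}
\|G-2^{-M}\operatorname{Tr}G\|\le M\delta .
\end{equation}
The operator $G$ fixes the state with all spins up. Thus $|1-2^{-M}\operatorname{Tr}G|\le M\delta$, and $\|G-1\|\le2M\delta$. This has the required form, since $M\le48N$.\qed

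\section{Proof of Theorem~\ref{thm:error}}

If $C_0\eta\ge1$, the identity circuit satisfies the bound. By taking $C_0$ large, we may therefore assume that $\eta$ is as small as required above.

We use the argument of~\cite{HHKL}. Let $I,I',I''$ be consecutive intervals with $|I'|\ge12N$, and let $h$ be the bond term joining $I'$ to $I''$. The operators
\[
(U_{I\cup I'}U_{I''})^{-1}U_{I\cup I'\cup I''}\qquad\text{and}\qquad(U_{I'}U_{I''})^{-1}U_{I'\cup I''}
\]
are both generated by $h$ in an interaction picture. The two pictures differ by deleting the bond between $I$ and $I'$. By~\eqref{eq:cut} with $d=N$, the generators differ by at most $(C\eta)^N$. Integrating over the time $t\le N$ gives
\[
\|U_{I\cup I'\cup I''}-U_{I\cup I'}U_{I'}^{-1}U_{I'\cup I''}\|\le(C\eta)^N .
\]
By symmetry, the same holds with the three factors in reverse order.

Attach $I_3,I_4,\dots$ one at a time, using the two orders alternately. After commuting factors with disjoint supports, we obtain~\eqref{eq:join} with error at most $q(C\eta)^N$. That product has fewer than $2q$ factors, each on $12N$ to $48N$ sites. Proposition~\ref{prop:segment} bounds the error of replacing each one. The total error is at most $3q(C\eta)^N\le n(C\eta)^N$.\qed

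\chapter{Optimal Depth and Anisotropic Chains}\label{app:depth}

Let $N_*$ be the least positive integer with $n(t/N_*)^{N_*}\le\varepsilon$. Then $N_*>t$. For $y>0$, the solution $x>1$ of $x\log x=y$ is $\Theta(1+y/\log(e+y))$. Taking $y=\log(n/\varepsilon)/t$ shows that $N_*=\Theta(D)$.

\section{Proof of Theorem~\ref{thm:depth}(a)}

Let $N$ be the least even integer with $N\ge C_0N_*$. If $12N\le n$, Theorem~\ref{thm:error} gives depth $O(D)$ and error at most $n(t/N_*)^N\le\varepsilon$. For small $c$, this covers the case $D\le cn$.

In the remaining case, $n=O(D)$ and $\varepsilon\ge te^{-n}$. If $n\ge24$, take instead $N=2\lfloor n/24\rfloor\ge n/24$. Apply Theorem~\ref{thm:error} to each of $r=\lceil Kt/N\rceil$ equal time intervals. For a large absolute constant $K$, the total error is at most
\[
rn\left(\frac{C_0t}{rN}\right)^N\le24C_0t\left(\frac{C_0}K\right)^{N-1}\le te^{-n},
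\]
because $N-1\ge n/48$. The depth is $O(rN)=O(t+n)=O(D)$. If $n<24$, first-order Trotterization with a small constant step has error at most $te^{-n}$ and depth $O(t)$.\qed

\section{Proof of Theorem~\ref{thm:depth}(b)}

Let the circuit have depth $d$. We may assume $d<N_*$. Put $k=\max(d,\lfloor t\rfloor)+1$, so that $t<k\le N_*$.

\medskip\noindent\textbf{One flipped spin.} On the infinite chain, a single down spin among up spins moves a distance $x$ with probability $J_x^2$, where $J_x=J_x(2t)$ is the Bessel function. Let $\mu=\sum_{|x|\ge k}J_x^2$.

This distribution has characteristic function $J_0(4t\sin(\omega/2))$. Its second and fourth moments are thus $2t^2$ and $6t^4+2t^2$. The Paley--Zygmund inequality gives $\Pr(|x|>t)\ge1/8$. Hence
\begin{equation}\label{eq:ballistic}
\mu\ge1/8\qquad\text{if }d\le t .
\end{equation}
For a bound valid for all $d$, put $a_x=\max(|J_x|,|J_{x+1}|)$. The recurrence $J_{x-1}+J_{x+1}=(x/t)J_x$ gives $a_{x-1}\le(2k/t)a_x$ for $1\le x\le k$. Since $a_k^2\le\mu$, we obtain $1=\sum_xJ_x^2\le2k(2k/t)^{2k}\mu$. Therefore
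\begin{equation}\label{eq:tail}
\mu\ge\left(\frac t{4k}\right)^{2k}.
\end{equation}

\medskip\noindent\textbf{Many flipped spins.} Let $K$ be a large integer constant. Place $q=\lfloor n/(10Kk+1)\rfloor$ disjoint cells of length $10Kk+1$ in the chain. For small $c$ we have $q\ge1$, and so $q\ge n/(22Kk)$. Start with the central spin of each cell down and all other spins up. Let $E_i$ be the event that, at time $t$, a down spin is found at distance between $k$ and $Kk$ from the centre of cell $i$.

By~\eqref{eq:cut}, isolating cell $i$ changes the evolved projector of $E_i$ by at most $\gamma=(Ct/(Kk))^{Kk}$. The same comparison applies to the infinite chain with one down spin. There the probability of moving farther than $Kk$ is also at most $\gamma$, because $|J_x|\le t^{|x|}/|x|!$. So the probability of $E_i$ in an isolated cell is within $2\gamma$ of $\mu$.

By~\eqref{eq:tail}, we can choose $K$ so that $\gamma\le\mu^2/100$. Isolated cells are independent. Under the exact evolution we therefore have
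\[
0.97\mu\le\Pr(E_i)\le1.03\mu,\qquad\Pr(E_i\cap E_j)\le(\mu+2\gamma)^2+2\gamma\le1.1\mu^2\quad(i\ne j).
\]
The Cauchy--Schwarz inequality, applied to the number of events that occur, gives
\[
\Pr\Bigl(\bigcup_iE_i\Bigr)\ge\frac{(0.97q\mu)^2}{1.1(q\mu+q^2\mu^2)}\ge0.4\min(1,q\mu).
\]

\medskip\noindent\textbf{Comparison with the circuit.} Every site inspected is farther than $d$ from all flipped spins. The circuit therefore gives $\bigcup_iE_i$ the same probability as it does for the all-up input. For that input the exact probability is zero. Applying the accuracy assumption to both inputs gives $0.4\min(1,q\mu)\le2\varepsilon$, and hence $q\mu\le5\varepsilon\le1/10$.

By~\eqref{eq:ballistic}, $d>t\ge1$, so $k=d+1$. By~\eqref{eq:tail}, $n(t/4k)^{2k}\le110Kk\varepsilon$. For a large integer constant $K'$, it follows that
\[
n\left(\frac t{K'k}\right)^{K'k}\le110Kk\left(\frac4{K'}\right)^{2k}\varepsilon\le\varepsilon .
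\]
Thus $N_*\le K'k\le2K'd$, which proves the claim.\qed

\section{Proof of Corollary~\ref{cor:xyz}}\label{sec:xyz}

Unless $H=0$, we may relabel the axes so that $J_x+J_y\ne0$. Up to a shift and a real factor, which can be absorbed into $u$, the bond term is
\[
h=\tfrac12\bigl[(1+\Gamma)\sigma^x\sigma^x+(1-\Gamma)\sigma^y\sigma^y+\Delta(\sigma^z\sigma^z+1)\bigr]
\]
with real $\Gamma,\Delta$. Let $b(v)$ solve $b''=-(1+\Gamma^2-\Delta^2)b+2\Gamma^2b^3$ with $b(0)=0$ and $b'(0)=1$. Define
\[
a=\frac{b'+\Delta b}{1-\Gamma^2b^2},\qquad
\check R(v)=\begin{pmatrix}a&0&0&\Gamma ab\\0&1&b&0\\0&b&1&0\\\Gamma ab&0&0&a\end{pmatrix}.
\]
Suppose first that $\Gamma=k\operatorname{sn}^2\lambda$ and $\Delta=\operatorname{cn}\lambda\operatorname{dn}\lambda$, with elliptic modulus $k$. Then
\[
b=\frac{\operatorname{sn}(v\operatorname{sn}\lambda)}{\operatorname{sn}\lambda},\qquad a=\frac{\operatorname{sn}(\lambda+v\operatorname{sn}\lambda)}{\operatorname{sn}\lambda},
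\]
and $\check R$ is Baxter's eight-vertex solution of~\eqref{eq:YB}~\cite{Baxter}. Such pairs $(\Gamma,\Delta)$ fill an open set, and the Taylor coefficients of $\check R$ are polynomials in $\Gamma,\Delta$. So~\eqref{eq:YB} holds for all $\Gamma,\Delta$.

The function $b$ is odd and satisfies $b'^2=1-(1+\Gamma^2-\Delta^2)b^2+\Gamma^2b^4$. This gives $\check R(v)\check R(-v)=1-b(v)^2$. In addition, $\check R(v)=1+vh+O(v^2)$, $\check R(v)^\dagger=\check R(\bar v)$, and $\check R(v)$ is diagonal in the Bell basis. Hence
\[
R(u)=\frac{\check R(-iu)}{\sqrt{1-b(-iu)^2}}
\]
is analytic near $0$, commutes with the swap, and satisfies~\eqref{eq:R1}--\eqref{eq:YB}.

The proofs of the upper bounds use only these properties, except in two places. Lemma~\ref{lem:blocks} is replaced by the fact that any unitary on at most four qubits is a product of a bounded number of nearest-neighbour two-qubit gates. After~\eqref{eq:twirl}, we conclude that $G$ is within $2M\delta$ of a phase, and we absorb that phase into one gate.\qed

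\end{document}
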